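\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Analytic capacities and a moving Cantor set]{Analytic capacities and the holomorphic motion of a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Younsi's theorem that both analytic capacity and continuous analytic capacity can be discontinuous under a holomorphic motion. A single Cantor set serves for the two capacities, and the motion of the sphere is given by an explicit series. Both capacities jump at every point of a diameter of the parameter disk. The proof needs only Cauchy's theorem and uniform convergence.
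\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec1}

Let $E \subset \mC$ be compact, and let $\hC$ be the Riemann sphere. A function $f$ analytic on $\hC \setminus E$ has an expansion $f(z)=f(\infty)+f'(\infty)/z+O(1/z^2)$ near $\infty$. The \textit{analytic capacity} of $E$ is the quantity
$$\gamma(E):=\sup\{|f'(\infty)| : f \mbox{ analytic on } \hC\setminus E, \ |f|\leq 1\}.$$
Restricting the supremum to those $f$ that extend to continuous functions $\hC \to \mC$ of modulus at most $1$ gives the \textit{continuous analytic capacity} $\alpha(E)$. Thus $\alpha(E) \leq \gamma(E)$. The first capacity goes back to Ahlfors \cite{AHL} and detects removable sets for bounded analytic functions, while the second is central to Vitushkin's theory of rational approximation \cite{VIT}. The books \cite{GAR} and \cite{TOL} treat both.

We are concerned with how these quantities change when $E$ is deformed. Write $\mD$ for the open unit disk. Following Ma\~{n}\'{e}, Sad and Sullivan \cite{MSS}, we call $h:\mD \times \hC \to \hC$ a \textit{holomorphic motion} if
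\begin{enumerate}[\rm(i)]
\item $h(\cdot,z)$ is holomorphic on $\mD$ for every $z \in \hC$,
\item $h_\lambda:=h(\lambda,\cdot)$ is injective for every $\lambda \in \mD$,
\item $h_0$ is the identity.
\end{enumerate}
All motions below are also required to fix $\infty$, and $E_\lambda$ stands for $h_\lambda(E)$.

Ransford, Younsi and Ai \cite{RYA} showed that the logarithmic capacity of $E_\lambda$ is always a continuous function of $\lambda$, but that $\gamma(E_\lambda)$ need not be. Gauthier then asked what happens for $\alpha$. Younsi settled this question with the following result.

\begin{theorem}[Younsi {\cite[Theorem 1.3]{YOU}}]
\label{thmYounsi}
For some holomorphic motion $h:\mD \times \hC \to \hC$ and some compact sets $E,F \subset \mC$, neither of the functions
$$\lambda \mapsto \gamma(E_\lambda), \quad \lambda \mapsto \alpha(F_\lambda) \qquad (\lambda \in \mD)$$
is continuous at $0$.
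\end{theorem}

A further argument, based on a theorem of Pommerenke, shows that one may take $E=F$ \cite[Corollary 1.4]{YOU}.

The proofs in \cite{RYA} and \cite{YOU} use quadratic Julia sets. Both depend on Fatou's theorem on tangents, on the theorem of Bishop, Carleson, Garnett and Jones on singular harmonic measures \cite{BCGJ}, and on S\l odkowski's extension theorem \cite{SLO}. The proof of Theorem \ref{thmYounsi} also calls on Makarov's compression theorem, on the Browder--Wermer theorem \cite{BW}, and on bounded pointwise approximation in Dirichlet algebras.

In this note we prove the following more precise statement from first principles.

\begin{theorem}
\label{mainthm}
There are a compact set $K \subset \mC$ and a holomorphic motion $h:\mD \times \hC \to \hC$ such that, for $\lambda \in \mD$,
\begin{align*}
\gamma(K_\lambda) &= \alpha(K_\lambda)=0 && \mbox{if } \re\lambda>0,\\
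\gamma(K_\lambda) &\geq \alpha(K_\lambda) \geq 1/12 && \mbox{if } \re\lambda \leq 0.
\end{align*}
In particular, $\lambda \mapsto \gamma(K_\lambda)$ and $\lambda \mapsto \alpha(K_\lambda)$ are both discontinuous at every point of $\mD$ on the imaginary axis.
\end{theorem}

Theorem \ref{thmYounsi} follows at once, with $E=F=K$. The other results of \cite{YOU}, on Julia sets and on extremal functions, are not considered here.

The idea is as follows. We take a Cantor set whose $n$-th generation consists of $4^n$ disks, with radii adding up to about $n^2$. Since $\sum 1/n^2$ converges, the natural measure on this set has a continuous Cauchy transform, and both capacities are positive. The motion multiplies the radii of generation $n$ by $(5/6)^{n\re\lambda}$. As soon as $\re\lambda>0$, this exponential factor overcomes $n^2$. The sum of the radii then tends to $0$, and both capacities vanish. The next proposition contains all that we need from the construction.

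\begin{proposition}
\label{mainprop}
There are a compact set $K \subset \mC$ and a holomorphic motion $h:\mD \times \hC \to \hC$ such that each $K_\lambda$ is compact and carries a Borel probability measure $\mu_\lambda$ with the following property. For every $n \geq 0$, the set $K_\lambda$ is covered by $4^n$ pairwise disjoint closed disks, each of $\mu_\lambda$-measure $4^{-n}$ and of radius
$$s_n(\lambda):=(n+7)^2\,4^{-n}\,(5/6)^{n\re\lambda}.$$
\end{proposition}

The closest precedent for this approach is a concluding remark of Ransford, Younsi and Ai \cite[Section 4]{RYA}. They proposed moving a Cantor Julia set through Hausdorff dimension one, but left open whether the set of dimension one has positive analytic capacity. We follow their suggestion with a different set, for which the factor $(n+7)^2$ makes positivity easy. Gauthier and Wu \cite{GW} also moved a set across dimension one, in their case to show that holomorphic motions do not preserve rational approximation.

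The individual ingredients are well known. The analytic capacity of Cantor sets with varying ratios was studied by Garnett \cite[Chapter IV]{GAR}, and sharp estimates, which we do not need, are due to Mateu, Tolsa and Verdera \cite{MTV}. Cantor sets are moved holomorphically by varying their ratios in \cite{AST}, \cite{FRY} and \cite{RY}. Composing radial stretchings on nested disks is a standard way to produce examples in quasiconformal distortion theory, see \cite{ACMOU}, \cite{TU} and \cite{URI}. Our contribution is to combine these ingredients so as to obtain Theorem \ref{mainthm}.

The note is organized in two further sections. In Section \ref{sec2} we prove two classical capacity estimates and define the Cantor set and the stretchings. Proposition \ref{mainprop} and Theorem \ref{mainthm} are proved in Section \ref{sec3}.

\section{Notation and preliminaries}
\label{sec2}

\subsection{Notation}
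We write $B(c,r)$ for the open disk with center $c$ and radius $r$, and $\overline{B}(c,r)$ for its closure. For $t>0$ and $\lambda \in \mC$ we put $t^\lambda:=e^{\lambda \log t}$, so that $|t^\lambda|=t^{\re\lambda}$. Throughout, $\rho:=5/6$.

\subsection{Estimates for analytic capacity and continuous analytic capacity}

Part (a) below is Painlev\'e's estimate, and part (b) is the usual lower bound by means of a Cauchy transform (see \cite{GAR}). We include the proofs.

\begin{lemma}
\label{lemcap}
Let $\nu$ be a Borel probability measure on a compact set $X \subset \mC$, and let $(s_n)_{n \geq 0}$ be a sequence of positive numbers decreasing to $0$. Suppose that, for each $n$, the set $X$ is covered by $4^n$ pairwise disjoint closed disks of radius $s_n$, each of $\nu$-measure $4^{-n}$.
\begin{enumerate}[\rm(a)]
\item We have $\gamma(X) \leq 4^n s_n$ for every $n$.
\item If $S:=\sum_{n \geq 0} (4^n s_n)^{-1}<\infty$, then $\alpha(X) \geq 1/(72S)$.
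\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be analytic on $\hC \setminus X$ with $|f| \leq 1$. Increase the radius of the $4^n$ disks to $s_n+\epsilon$, with $\epsilon>0$ so small that they remain disjoint. By Cauchy's theorem, $2\pi i f'(\infty)$ is the sum of the integrals of $f$ over their boundary circles. Hence $|f'(\infty)| \leq 4^n(s_n+\epsilon)$, and we let $\epsilon \to 0$.

(b) A disk of the $n$-th covering that meets $B(z,s_n)$ lies in $B(z,3s_n)$. Comparing areas, we see that there are at most nine such disks, so
\begin{equation}
\label{eqmass}
\nu(B(z,s_n)) \leq 9 \cdot 4^{-n} \qquad (z \in \mC).
\end{equation}
Define
$$k_n(z):=\frac{\overline{z}}{\max\{|z|,s_n\}^2}, \qquad g_n(z):=\int k_n(z-w)\,d\nu(w) \qquad (z \in \mC).$$
These functions are continuous and bounded by $1/s_n$, and $k_n(z)=1/z$ for $|z| \geq s_n$. Thus $k_{n+1}-k_n$ vanishes outside $B(0,s_n)$ and is bounded by $2/s_{n+1}$. By (\ref{eqmass}),
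$$|g_{n+1}-g_n| \leq \frac{18 \cdot 4^{-n}}{s_{n+1}}=\frac{72}{4^{n+1}s_{n+1}}.$$
Therefore $(g_n)$ converges uniformly on $\mC$ to a continuous function $g$ with $|g| \leq 72S$. If $z \notin X$, then $s_n \leq \operatorname{dist}(z,X)$ for all large $n$, and so
$$g(z)=\int \frac{d\nu(w)}{z-w}.$$
It follows that $g$ is analytic on $\hC \setminus X$, with $g(\infty)=0$ and $g'(\infty)=1$. The function $g/(72S)$ is then admissible in the definition of $\alpha(X)$, which gives (b).
\end{proof}

\subsection{The Cantor set}
\label{secCantor}

For $n \geq 0$, let $r_n:=(n+7)^2\,4^{-n}$. Then
\begin{equation}
\label{eqratio}
\frac{r_{n+1}}{r_n} \leq \frac14 \left(\frac87\right)^2<\frac13.
\end{equation}
Let $\cD_0:=\{\overline{B}(0,r_0)\}$, and obtain $\cD_{n+1}$ from $\cD_n$ by replacing each disk $\overline{B}(c,r_n)$ with its four \textit{children}
$$\overline{B}(c+\varepsilon r_n/2,\,r_{n+1}), \qquad \varepsilon \in \{1,i,-1,-i\}.$$
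By (\ref{eqratio}), the children are pairwise disjoint, since $1/\sqrt{2}>2/3$, and they lie in $\overline{B}(c,\rho r_n)$, since $1/2+1/3=\rho$. So $\cD_n$ consists of $4^n$ pairwise disjoint closed disks of radius $r_n$. Denote their union by $U_n$, and set
$$K:=\bigcap_{n \geq 0} U_n=\Bigl\{\frac12\sum_{n \geq 0}\varepsilon_n r_n : \varepsilon_n \in \{1,i,-1,-i\}\Bigr\}.$$
Choosing the $\varepsilon_n$ independently and uniformly defines a Borel probability measure $\mu$ on the compact set $K$, with $\mu(D)=4^{-n}$ for all $D \in \cD_n$.

\subsection{Radial stretchings}

For $n \geq 0$ and $\lambda \in \mD$, define $\phi_{n,\lambda}:\mC \to \mC$ by
$$\phi_{n,\lambda}(z):=
\begin{cases}
c+(z-c)\max\{|z-c|/r_n,\,\rho\}^{\lambda} & \mbox{if } z \in \overline{B}(c,r_n) \in \cD_n,\\
z & \mbox{if } z \notin U_n.
\end{cases}$$
These maps have the following properties.
\begin{enumerate}[\rm(P1)]
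\item For fixed $z$, the function $\lambda \mapsto \phi_{n,\lambda}(z)$ is holomorphic, and $\phi_{n,0}(z)=z$.
\item On each disk of $\cD_{n+1}$, the map $\phi_{n,\lambda}$ has the form $z \mapsto \rho^\lambda z+\mathrm{const}$.
\item The map $\phi_{n,\lambda}$ is a continuous bijection of $\mC$ that sends each disk of $\cD_n$ onto itself.
\end{enumerate}
Property (P1) is clear, and (P2) holds because the children of $\overline{B}(c,r_n)$ lie in $\overline{B}(c,\rho r_n)$. For (P3), let $0 \leq t \leq 1$. On the circle $|z-c|=tr_n$, the map $\phi_{n,\lambda}$ is a rotation and dilation about $c$, and the image circle has radius $t\max\{t,\rho\}^{\re\lambda}\,r_n$. Since $\re\lambda>-1$, this radius increases continuously and strictly from $0$ to $r_n$ as $t$ goes from $0$ to $1$. Finally, the circle $|z-c|=r_n$ is fixed pointwise.

\section{Proof of Theorem \ref{mainthm}}
\label{sec3}

Observe that $s_n(\lambda)=|\rho^{n\lambda}|\,r_n$. By (\ref{eqratio}) and the inequality $|\rho^\lambda|<6/5$,
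\begin{equation}
\label{eqdecay}
s_{n+1}(\lambda) \leq \tfrac25\, s_n(\lambda) \qquad (n \geq 0,\ \lambda \in \mD).
\end{equation}
We begin with the proposition.

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $K$ and $\mu$ be as in Section \ref{secCantor}. For $\lambda \in \mD$, define continuous bijections of $\mC$ by
$$f_{0,\lambda}:=\mathrm{id}, \qquad f_{n+1,\lambda}:=f_{n,\lambda} \circ \phi_{n,\lambda}.$$
By (P2), (P3) and induction, $f_{n,\lambda}$ has the form $z \mapsto \rho^{n\lambda}z+\mathrm{const}$ on each $D \in \cD_n$. Hence the sets $f_{n,\lambda}(D)$, $D \in \cD_n$, are pairwise disjoint closed disks of radius $s_n(\lambda)$. Moreover,
$$f_{n+1,\lambda}(z)-f_{n,\lambda}(z)=\rho^{n\lambda}\bigl(\phi_{n,\lambda}(z)-z\bigr) \qquad (z \in \mC),$$
because either $z$ and $\phi_{n,\lambda}(z)$ lie in the same disk of $\cD_n$, or they are equal. For the same reason, the right-hand side has modulus at most $2s_n(\lambda)$, which is at most $2r_0(2/5)^n$ by (\ref{eqdecay}). Thus
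$$h_\lambda(z):=\lim_{n \to \infty} f_{n,\lambda}(z)=z+\sum_{n \geq 0}\rho^{n\lambda}\bigl(\phi_{n,\lambda}(z)-z\bigr)$$
exists, and the convergence is uniform on $\mD \times \mC$. By (P1) and (P3), $h_\lambda(z)$ is holomorphic in $\lambda$ and continuous in $z$, and $h_0$ is the identity. We put $h_\lambda(\infty):=\infty$.

Next we show that $h_\lambda$ is injective. Call the disks of $\cD_n$ and the singletons outside $U_n$ the \textit{$n$-pieces}. They form a partition of $\mC$. For $m \geq n$, the map $\phi_{m,\lambda}$ sends every $n$-piece $P$ into itself, since it only moves points within disks of $\cD_m$, and each such disk is contained in a disk of $\cD_n$. Therefore $f_{m,\lambda}(P) \subset f_{n,\lambda}(P)$ for all $m \geq n$. As $f_{n,\lambda}(P)$ is closed, we get
\begin{equation}
\label{eqpiece}
h_\lambda(P) \subset f_{n,\lambda}(P).
\end{equation}
Two distinct points $z,w \in \mC$ lie in different $n$-pieces once $2r_n<|z-w|$. These pieces have disjoint images under $f_{n,\lambda}$, so $h_\lambda(z) \neq h_\lambda(w)$ by (\ref{eqpiece}). This proves that $h(\lambda,z):=h_\lambda(z)$ is a holomorphic motion of $\hC$.

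Finally, $K_\lambda$ is compact because $h_\lambda$ is continuous. Let $\mu_\lambda$ be the image of $\mu$ under $h_\lambda$. By (\ref{eqpiece}), the $4^n$ disjoint disks $f_{n,\lambda}(D)$, $D \in \cD_n$, cover $K_\lambda$, and $\mu_\lambda(f_{n,\lambda}(D))=\mu(D)=4^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $K$ and $h$ from Proposition \ref{mainprop}, and fix $\lambda \in \mD$. In view of (\ref{eqdecay}), Lemma \ref{lemcap} applies with $X=K_\lambda$, $\nu=\mu_\lambda$ and $s_n=s_n(\lambda)$. We have
$$4^n s_n=(n+7)^2\rho^{\,n\re\lambda}.$$
If $\re\lambda>0$, this tends to $0$, so $\alpha(K_\lambda) \leq \gamma(K_\lambda)=0$ by part (a). If $\re\lambda \leq 0$, then
$$S \leq \sum_{n \geq 0}\frac{1}{(n+7)^2} \leq \int_6^\infty \frac{dt}{t^2}=\frac16,$$
so $\gamma(K_\lambda) \geq \alpha(K_\lambda) \geq 1/12$ by part (b).
\end{proof}

\begin{remark}
The factor $(n+7)^2$ cannot simply be dropped. With $r_n=4^{-n}$, the set $K$ would be the four-corner Cantor set, whose analytic capacity is zero \cite{GAR0}. The shift by $7$ serves only to secure (\ref{eqratio}) and has no deeper role.
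\end{remark}

\end{document}
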